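\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{The size of a large Reed--Frost epidemic\\ has at most two modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We consider the final size of a Reed--Frost epidemic with a fixed number of initial infectives. For a single infective, this is the size of the cluster of a vertex in the random graph $G(n,p)$. Numerical work on epidemics has long suggested that such a distribution has at most two peaks. We prove this for all large $n$, simultaneously for all $p$. The second peak appears at $np=1+(\lambda_*+o(1))n^{-1/3}$, where $\lambda_*$ is expressed in terms of the area under a Brownian excursion.
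\end{abstract}

\section{Introduction}

We consider an infection which spreads in a closed population of $n$ individuals. Each infective contacts every other individual with probability $p$, independently, and then becomes immune. This is the Reed--Frost model. Its final size $Z$ is the number of individuals who are ever infected, or equivalently the number of vertices of the Erd\H os--R\'enyi graph $G(n,p)$ which are connected to the initial infectives.

When the law of the final size of an epidemic is plotted, one usually sees either a single peak, or a peak of minor outbreaks separated by a trough from a peak of major outbreaks. These shapes, known as J and U, go back to the computations of Bailey \cite{Bai} for the Markovian epidemic; see also \cite{BN,GMMG}. N{\aa}sell \cite{Nas} proposed to define the epidemic threshold of a finite population as the point where one shape turns into the other. He suggested on numerical grounds that it exceeds the deterministic threshold by a term of order $n^{-1/3}$.

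The closest rigorous result is due to Martin-L\"of \cite{ML}; see also Aldous \cite{Ald}. If $np=1+\lambda n^{-1/3}$ and there are about $hn^{1/3}$ initial infectives, then $n^{-2/3}Z$ converges in law to the time at which a Brownian motion meets a parabola. The density of this time can be written with Airy functions \cite{Gro,ML,Sal}. To our knowledge, its modes have only been counted numerically. Moreover, convergence in law gives no upper bound on the number of modes of $Z$ itself.

Our aim is to settle the question of the shape for large Reed--Frost epidemics with a fixed number of initial infectives. We shall show that there are never more than two modes, whatever $p$, and that the second one appears at $np=1+(\lambda_*+o(1))n^{-1/3}$ for an explicit constant $\lambda_*$. We also prove that Martin-L\"of's density has at most two modes for all $h$ and $\lambda$, and that for one initial infective N{\aa}sell's threshold is well defined for every $n$. The argument has two main ingredients. First, a third-order symmetry of the forward equation turns the derivative of the Brownian passage density into the boundary value of another solution, to which Sturm's method applies. Second, a moment representation shows that asymptotic formulas for connected graphs may be differentiated with respect to the number of vertices.

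Section 2 describes the law of $Z$ and collects the properties which hold for every $n$. Section 3 deals with the Brownian passage time. The main theorem is stated and proved in Section 4, which ends with the cases that our method leaves open.

\section{The Reed--Frost epidemic}

Fix $a\geq1$ and let $[a]=\{1,\ldots,a\}$ be the set of initial infectives. We write
$$q=1-p=e^{-t},\qquad t>0.$$
For $k\geq a$, let $c_{a,k}$ be the probability that every vertex of $G(k,p)$ is connected to $[a]$. Introduce
$$w_{a,k}:=\frac1{(k-a)!}\sum_G(e^t-1)^{e(G)},$$
where $e(G)$ is the number of edges of $G$, and $G$ runs over the graphs on $[k]$ with no edge inside $[a]$ in which every vertex is connected to $[a]$. We drop the index $a$ when $a=1$. Plainly,
$$c_{a,k}=(k-a)!\,q^{\binom k2-\binom a2}w_{a,k},
\qquad
\P(Z=k)=\binom{n-a}{k-a}q^{k(n-k)}c_{a,k}.$$
Hence, for $a\leq k<n$,
\begin{equation}\label{E1}
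\rho_k:=\frac{\P(Z=k+1)}{\P(Z=k)}=(n-k)e^{-t(n-k-1)}r_k,
\qquad r_k:=\frac{w_{a,k+1}}{w_{a,k}}.
\end{equation}
Note that $r_k$ does not depend on $n$.

A {\it mode} is a run of consecutive integers on which $\P(Z=\cdot)$ is constant and strictly larger than at the two adjacent integers. The number of modes thus exceeds by one the number of changes from $-$ to $+$ in the sequence $(\log\rho_k)$. Zeros are always ignored when we count changes of sign.

We first express the weights as moments. The link between connected graphs and the lognormal law used here is due to Mallows and Riordan \cite{MR}.

\begin{lemma}\label{L1}
For $j\geq0$ we have
\begin{equation}\label{E2}
w_{a,a+j}=\sum_{j_0+\cdots+j_{a-1}=j}\ \prod_{i=0}^{a-1}e^{tij_i}w_{j_i+1}.
\end{equation}
Further, there is a positive random variable $V$, whose law depends only on $a$ and $t$, such that
$$w_{a,k}=\binom{k-1}{a-1}\E(V^{k-a}),\qquad k\geq a.$$
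\end{lemma}

\proof Consider the formal series $F(z)=\sum_{k\geq0}e^{tk(k-1)/2}z^k/k!$, which enumerates graphs with weight $e^t-1$ per edge. The exponential formula gives $\log F(z)=\sum_{k\geq1}w_kz^k/k$. Splitting off the vertices connected to $[a]$ gives
$$\sum_{j\geq0}w_{a,a+j}z^j=\frac{F(e^{at}z)}{F(z)}
=\prod_{i=0}^{a-1}\frac{F(e^{(i+1)t}z)}{F(e^{it}z)},$$
and \eqref{E2} follows.

Let $\log X$ be Gaussian with mean $-t/2$ and variance $t$. Then $\E(X^k)=e^{tk(k-1)/2}$, so the $k$-th cumulant of $X$ is $(k-1)!\,w_k$. Thorin \cite{Tho} proved that $X$ is a generalized gamma convolution. As its support starts at $0$, this means that
$$\log\E(e^{-\theta X})=-\int_{(0,\infty)}\log(1+\theta v)\,\mu(dv),\qquad\theta\geq0,$$
for some positive measure $\mu$. Differentiating and letting $\theta\downarrow0$, we get $w_k=\int v^k\mu(dv)$. In particular $v\mu(dv)$ is a probability measure.

Let $V_0,\ldots,V_{a-1}$ be independent with that law, and let $(\Delta_0,\ldots,\Delta_{a-1})$ be an independent uniform point of the simplex. Since
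$$\E\Big(\prod_i\Delta_i^{j_i}\Big)=\frac{(a-1)!\prod_i j_i!}{(j+a-1)!},$$
the multinomial formula and \eqref{E2} show that $V=\sum_i\Delta_ie^{it}V_i$ has the required moments. \QED

We can already show that, with a single initial infective, the J shape is lost exactly once as $p$ increases.

\begin{theorem}\label{T1}
Let $a=1$. For every $n\geq2$ there is $p_n\in(0,1)$ such that $\P(Z=k)$ is strictly decreasing in $k\in[n]$ when $p<p_n$, whereas $\rho_k>1$ for some $k$ when $p>p_n$.
\end{theorem}

\proof Explore $G(k,p)$ from the vertex $1$, examining one vertex at each step. A vertex not yet reached is reached at the next step with probability $p$. So $c_k$ is the probability that the order statistics $x_1\leq\cdots\leq x_{k-1}$ of $k-1$ independent exponential variables with rate $t$ satisfy $x_i\leq i$ for all $i$. The substitution $y_i=i-x_i$ yields
$$w_k=t^{k-1}\int_{\mathcal P}e^{t(y_1+\cdots+y_{k-1})}dy,
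\qquad \mathcal P=\{y:\ 0\leq y_i\leq y_{i-1}+1\hbox{ for all }i\},$$
with $y_0=0$. If $Y$ has density proportional to the integrand, then
$$\frac{r_k}t=\E\int_0^{Y_{k-1}+1}e^{ty}dy.$$
The set $\mathcal P$ is stable under coordinatewise minima and maxima, and the density is log-linear on it. By the FKG inequality \cite{KR}, increasing functions of $Y$ are positively correlated with $\sum_iY_i$. Therefore $r_k/t$ increases with $t$, and \eqref{E1} gives
\begin{equation}\label{E3}
\partial_t\log\rho_k\geq 1/t-(n-k-1).
\end{equation}

Set $\Theta(t)=\max_k\rho_k$. Let the maximum be attained at $k$, and put $m=n-k$. Lemma \ref{L1} and the Cauchy--Schwarz inequality give $r_{k+1}\geq r_k$. If $m\geq2$, then $\rho_{k+1}\leq\rho_k$ forces $(m-1)e^t\leq m$, and so $t(m-1)<1$. The latter is also true for $m=1$.

By \eqref{E3}, we thus have $\Theta(t')>\Theta(t)$ for all $t'>t$ close enough to $t$. Being continuous, $\Theta$ is strictly increasing. Finally $\Theta(t)=O(t)$ as $t\to0$, and $\Theta(t)\geq\rho_{n-1}\geq r_1=e^t-1$. So $\Theta$ crosses the level $1$ exactly once. \QED

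\section{Connection with a Brownian passage time}

Fix $\lambda\in\R$ and write $\sigma=\sigma(s)=s-\lambda$. For $h>0$, consider the process
$$h+B_s+\lambda s-s^2/2,$$
where $B$ is a standard Brownian motion, killed when it hits $0$. Its density $u^h(s,y)$ solves
\begin{equation}\label{E4}
u_s=\tfrac12u_{yy}+\sigma u_y,\qquad s,y>0,
\end{equation}
with $u(s,0)=0$. The killing time has density $f^h(s)=\frac12u^h_y(s,0)$; this is Martin-L\"of's limit law. We shall use the standard regularity theory for this Dirichlet problem (Chapter IV of \cite{LSU}): solutions are smooth up to $y=0$, and local bounds on a solution control all its derivatives.

Girsanov's theorem and an integration by parts give
$$u^h(s,y)=e^{-\sigma y-\lambda h-(\sigma^3+\lambda^3)/6}\,
\frac{e^{-(y-h)^2/2s}-e^{-(y+h)^2/2s}}{\sqrt{2\pi s}}\,
\E\exp\int_0^s\mathbf b_r\,dr,$$
where $\mathbf b$ is a three-dimensional Bessel bridge from $h$ to $y$ with duration $s$. In particular $f^h>0$ and $f^h(0+)=0$. As $h\downarrow0$, the functions $u^h/h$ converge locally uniformly on $(0,\infty)\times[0,\infty)$, and hence with all derivatives, to a solution $u^0$.

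Let $\mathcal A$ be the area under the normalized Brownian excursion, and set
$$\Psi(\theta):=\E(e^{\theta\mathcal A}),\qquad
\psi(s):=\log\frac{\Psi(s^{3/2})}{\sqrt{2\pi s^3}}.$$
The formula above then shows that
\begin{equation}\label{E5}
f^0(s):=\tfrac12u^0_y(s,0)=\exp\big(\psi(s)-(\sigma^3+\lambda^3)/6\big).
\end{equation}
As $\log\Psi$ is analytic, convex and increasing, $\psi$ is analytic with $\psi''>0$, and $\psi'$ increases from $-\infty$ to $+\infty$.

\begin{theorem}\label{T2}
{\rm (i)} For every $h>0$ and $\lambda\in\R$, the derivative of $f^h$ changes sign at most three times. Thus $f^h$ has at most two modes.

\noindent{\rm (ii)} If $2\psi'(s)=\psi''(s)^2$, then $\psi'''(s)<1$.
\end{theorem}

Part (ii) is the non-degeneracy which will allow us to return to finite populations. The proof rests on the following identity.

\begin{lemma}\label{L2}
Let $u$ solve \eqref{E4} with $u(s,0)=0$, and put $f(s)=\frac12u_y(s,0)$. Then
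$$U:=3u_{yyy}+8\sigma u_{yy}+(8y+4\sigma^2)u_y+4u$$
also solves \eqref{E4}, and
\begin{equation}\label{E6}
U(s,0)=12f'(s),\qquad U_y(s,0)=-\tfrac43\sigma\,U(s,0).
\end{equation}
\end{lemma}

\proof The operator $\mathcal L=\partial_s-\frac12\partial_y^2-\sigma\partial_y$ commutes with $\partial_y$, and
$$[\mathcal L,\sigma]=1,\qquad[\mathcal L,8y+4\sigma^2]=-8\partial_y.$$
Hence $\mathcal LU=8u_{yy}-8u_{yy}=0$.

Write $b_j(s)=\partial_y^ju(s,0)$. We have $b_0=0$, $b_1=2f$, and $b_{j+2}=2b_j'-2\sigma b_{j+1}$ by \eqref{E4}. Therefore
$$b_2=-2\sigma b_1,\qquad b_3=2b_1'+4\sigma^2b_1,\qquad
b_4=-4b_1-8\sigma b_1'-8\sigma^3b_1.$$
It follows that
\begin{align*}
U(s,0)&=3b_3+8\sigma b_2+4\sigma^2b_1=6b_1',\\
U_y(s,0)&=3b_4+8\sigma b_3+4\sigma^2b_2+12b_1=-8\sigma b_1',
\end{align*}
which is \eqref{E6}. \QED

We next need a version of Sturm's principle that a parabolic equation creates no change of sign. The argument is classical; see Angenent \cite{Ang} for the general theory, and R\"osler \cite{Ros} for the unimodality of passage times in the time-homogeneous case. Let $\Gamma(s_1)$ be the broken line which runs along $\{(s,0):0<s\leq s_1\}$ and then along $\{(s_1,y):y\geq0\}$.

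\begin{lemma}\label{L3}
Let $U$ be continuous on $[0,s_1]\times[0,\infty)$ and smooth for $s>0$. Suppose that it satisfies \eqref{E4} and the second identity in \eqref{E6}, and that for every $C$, $e^{Cy}U(s,y)\to0$ uniformly in $s$ as $y\to\infty$. Then $U$ has no more changes of sign along $\Gamma(s_1)$ than $U(0,\cdot)$ has on $[0,\infty)$.
\end{lemma}

\proof Set $\widehat U=e^{Cy-C's}U$, where $C>\frac43|\sigma|$ and $C'>C^2/2-C\sigma$ on $[0,s_1]$. Then
$$\widehat U_s=\tfrac12\widehat U_{yy}+(\sigma-C)\widehat U_y+(C^2/2-C\sigma-C')\widehat U,$$
and $\widehat U_y=(C-\frac43\sigma)\widehat U$ at $y=0$.

Suppose that a component of $\{U>0\}$ does not meet $\{s=0\}$. Then $\widehat U$ attains a positive maximum in it. The boundary condition rules out $y=0$. At a maximum with $y>0$ we have $\widehat U_s\geq0$, $\widehat U_y=0$ and $\widehat U_{yy}\leq0$, which contradicts the equation. The same applies to $\{U<0\}$.

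Now take successive points $P_0,\ldots,P_r$ of $\Gamma(s_1)$ at which the sign of $U$ alternates. Each $P_i$ is joined to a point $(0,y_i)$ by an arc on which $U$ does not vanish. Consecutive arcs are disjoint, so $y_0<\cdots<y_r$ by planarity. \QED

\noindent{\bf Proof of Theorem \ref{T2}:}\hskip10pt
For $h\geq0$, let $U^h$ be the function associated with $u^h$ in Lemma \ref{L2}. Fix $h>0$, and start the killed process from the density $\varepsilon^{-1}b((y-h)/\varepsilon)$, where $b(\eta)$ is proportional to $(1-\eta^2)_+^6$ and $\varepsilon<h$.

This initial density is $C^5$ with compact support in $(0,\infty)$. The solution and its first three derivatives in $y$ are therefore continuous up to $s=0$ and have Gaussian decay in $y$. So Lemma \ref{L3} applies to the corresponding function $U$.

By Rolle's theorem, $b'''(\eta)=(1-\eta^2)_+^3P(\eta)$, where $P$ is a cubic with three simple roots in $(-1,1)$. Hence
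$$U(0,h+\varepsilon\eta)=\varepsilon^{-4}(1-\eta^2)_+^3\big(3P(\eta)+\varepsilon P_\varepsilon(\eta)\big),$$
where the polynomials $P_\varepsilon$ have bounded degrees and coefficients. For small $\varepsilon$, this function changes sign exactly three times. Letting $\varepsilon\to0$, we obtain that
\begin{equation}\label{E7}
U^h\hbox{ changes sign at most three times along every }\Gamma(s_1).
\end{equation}
Together with \eqref{E6}, this proves (i).

We claim that $U^0$ changes sign at most twice along every $\Gamma(s_1)$. By \eqref{E5} and \eqref{E6}, $U^0(s,0)<0$ for small $s$. If the claim failed, there would thus be four successive points with signs $-,+,-,+$. For small $h>0$, $U^h$ would have the same signs at these points. But $f^h>0$ and $f^h(0+)=0$, so $U^h(s,0)>0$ at some earlier point. This contradicts \eqref{E7}.

Suppose now that $2\psi'(s_1)=\psi''(s_1)^2$, and choose $\lambda=s_1-\psi''(s_1)$. The analytic function
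$$g:=(\log f^0)'=\psi'-\sigma^2/2$$
then has a zero of some finite order $j\geq2$ at $s_1$, and $g''(s_1)=\psi'''(s_1)-1$.

Expand $U^0$ at $(s_1,0)$, giving weight $2$ to $s-s_1$ and weight $1$ to $y$. By \eqref{E4} and \eqref{E6}, the first nonzero homogeneous term solves the heat equation and has zero $y$-derivative at $y=0$. Such a polynomial is determined by its values at $y=0$. So it has weight $2j$ and is a multiple of the heat polynomial of that weight. In terms of the Hermite polynomial $He_{2j}$, this says that
$$U^0(s_1-\varepsilon,\eta\sqrt\varepsilon)=\varepsilon^j\big(c\,He_{2j}(\eta)+o(1)\big),\qquad c\neq0.$$
As $He_{2j}$ has $j$ simple positive roots, $U^0(s_1-\varepsilon,\cdot)$ changes sign at least $j$ times for small $\varepsilon$. Our claim forces $j=2$.

If $g''(s_1)$ were positive, then $U^0(s_1-\varepsilon,0)>0$, and there would be a third change of sign on the first part of $\Gamma(s_1-\varepsilon)$. Hence $g''(s_1)<0$, which is (ii). \QED

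\section{Shape of the distribution in a large population}

We return to the epidemic, keeping $a$ fixed. Let $s_0$ be the zero of $\psi'$, and define
$$\lambda_*:=\inf_{s\geq s_0}\Big(s-\sqrt{2\psi'(s)}\Big).$$
Our main result is the following.

\begin{theorem}\label{T3}
Fix $a\geq1$.

\noindent{\rm (i)} There is $n_0$ such that for every $n\geq n_0$ and every $p\in(0,1)$, the law of $Z$ has at most two modes.

\noindent{\rm (ii)} Suppose that $np=1+(\lambda+o(1))n^{-1/3}$. For all large $n$, the law of $Z$ has exactly one mode if $\lambda<\lambda_*$, and exactly two if $\lambda>\lambda_*$.

\noindent{\rm (iii)} The threshold of Theorem \ref{T1} satisfies $np_n=1+(\lambda_*+o(1))n^{-1/3}$.
\end{theorem}

The proof will come down to the study of a curve which depends on $t$ but not on $n$. Lemma \ref{L1} interpolates $\log w_{a,k}$ by
$$K(x):=\log\binom{x-1}{a-1}+\log\E(V^{x-a}),\qquad x\geq a.$$
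Put
$$D(x):=t+K(x+1)-K(x)-\log(et),\qquad I(\zeta):=\zeta-1-\log\zeta.$$
Then \eqref{E1} reads
\begin{equation}\label{E8}
\log\rho_k=D(k)-I\big(t(n-k)\big).
\end{equation}
For $d\geq0$, let $\zeta_-(d)\leq1\leq\zeta_+(d)$ be the solutions of $I(\zeta)=d$. When $D(x)\geq0$, set
$$N_\pm(x):=x+\zeta_\pm(D(x))/t.$$
We see that
\begin{equation}\label{E9}
\rho_k>1\quad\Longleftrightarrow\quad D(k)>0\ \hbox{ and }\ N_-(k)<n<N_+(k).
\end{equation}
Our task is to show that for small $t$, the curve $N_-$ first decreases and then increases.

We need two known estimates for connected graphs. The number of connected graphs on $[k]$ with $k-1+\ell$ edges is equivalent to $k^{k-2+3\ell/2}\E(\mathcal A^\ell)/\ell!$ for fixed $\ell$ (Wright \cite{Wri}, Spencer \cite{Spe}). It is at most $(C/\ell)^{\ell/2}k^{k-2+3\ell/2}$ for all $k,\ell\geq1$ (Chapter 5 of Bollob\'as \cite{Bol}). By dominated convergence,
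\begin{equation}\label{E10}
w_k\sim t^{k-1}\frac{k^{k-1}}{k!}\,\Psi(tk^{3/2})
\qquad\hbox{if } t\to0\hbox{ and }t^2k^3=O(1).
\end{equation}
Next, van der Hofstad and Spencer \cite{HS} (see also Stepanov \cite{Ste} when $tk$ is bounded away from $0$) show that
$$c_k\sim(1-e^{-tk})^{k-1}\big(1-(1+tk)e^{-tk}\big)
\qquad\hbox{if }t\to0\hbox{ and }t^2k^3\to\infty.$$
Introduce
$$\gamma(\tau):=\frac\tau{e^\tau-1},\qquad
H(\tau):=\frac{\tau^2}2+\tau\log\frac{1-e^{-\tau}}\tau.$$
By Stirling's formula, the last estimate becomes
\begin{equation}\label{E11}
w_k\sim(et)^k\,e^{-tk/2+H(tk)/t}\,(1-\gamma(tk))\sqrt{k/2\pi}.
\end{equation}
Direct differentiation gives
\begin{equation}\label{E12}
H'=I(\gamma),\qquad H''=|\gamma'|\,(1/\gamma-1)\asymp\tau\wedge1,\qquad0<-\gamma'\leq1/2,
\end{equation}
where the last bound holds because $\gamma(\tau)+\tau/2=(\tau/2)\coth(\tau/2)$ increases.

We first extend these estimates to several initial infectives.

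\begin{lemma}\label{L4}
As $t\to0$ and $k\to\infty$, in any manner,
$$w_{a,k}\sim t^{1-a}\Phi(tk)\,w_k,\qquad
\Phi(\tau):=\Big(\frac\tau{1-e^{-\tau}}\Big)^{a-1}\sum_{i=0}^{a-1}e^{-i\tau}.$$
\end{lemma}

\proof Write $m_j=w_{j+1}$. We start by checking that, for all small $t$,
\begin{equation}\label{E13}
e^{at\ell}m_\ell^2/m_{2\ell}\leq C(1+\ell)^{-3/2},\qquad\ell\geq0.
\end{equation}
It suffices to do so along sequences with $t\to0$ for which $t^2\ell^3$ is bounded or tends to infinity. The first case follows from \eqref{E10}. In the second, put $\tau=t(\ell+1)$ and $M=\ell\tau(\tau\wedge1)$, so that $1+\tau=o(M)$. By \eqref{E12}, $H(2\tau)-2H(\tau)\geq c\tau^2(\tau\wedge1)$. Then \eqref{E11} bounds the left-hand side of \eqref{E13} by $C\ell^{-3/2}Me^{C(1+\tau)-cM}$, as required.

Put $j=k-a$. Passing to a subsequence, assume that $\gamma(tj)\to\zeta\in[0,1]$. Estimates \eqref{E10}--\eqref{E12} show that for fixed $\ell$,
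\begin{equation}\label{E14}
m_{j-\ell}/m_j\sim\big(\gamma(tj)e^{-\gamma(tj)}/t\big)^\ell.
\end{equation}
Split the sum \eqref{E2} according to the first index $i$ at which $j_i$ is largest, and divide the $i$-th part by $e^{tij}m_j$. Its general term is
$$\frac{m_{j_i}}{m_j}\prod_{l\neq i}e^{t(l-i)j_l}m_{j_l}
\ \leq\ \prod_{l\neq i}e^{atj_l}\frac{m_{j_l}^2}{m_{2j_l}},$$
because $(m_j)$ is log-convex by Lemma \ref{L1}. So \eqref{E13} allows dominated convergence. By \eqref{E10} and \eqref{E14}, this part tends to
$$\bigg(\sum_{\ell\geq0}\frac{(\ell+1)^{\ell-1}}{\ell!}(\zeta e^{-\zeta})^\ell\bigg)^{a-1}=e^{(a-1)\zeta}.$$
The last identity says that a Galton--Watson tree with Poisson$(\zeta)$ offspring is almost surely finite. We have shown that $w_{a,k}\sim m_je^{(a-1)\gamma(tj)}\sum_ie^{tij}$. It remains to compare $m_j$ with $w_k=m_{j+a-1}$ using \eqref{E14}. \QED

To differentiate these estimates, we use the following standard observation. Let $L_1,L_2,\ldots$ be logarithms of Laplace transforms of positive measures, eventually finite on each compact subset of an open interval. Suppose that they converge to a continuous function, locally uniformly along grids whose mesh tends to $0$. Then they converge locally uniformly with all their derivatives. Indeed, convexity extends the convergence from the grids to the interval, and Vitali's theorem applies since a Laplace transform is bounded in modulus by its value at the real part.

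The observation also applies to the rescalings of $K$ below. In each of them the argument of $K$ tends to infinity, and the explicit term $\sum_{0<i<a}\log((x-i)/i)$ converges with all its derivatives once a constant is subtracted.

Define $Q(d)=(1/\zeta_-(d)-1)^2$ for $d\geq0$, and $Q(d)=2d$ for $d<0$. For $d>0$ we have $\zeta_-'=-Q^{-1/2}$ and $Q'=2/\zeta_-^2$. So $Q$ is $C^1$ on $\R$, and
\begin{equation}\label{E15}
N_-'(x)=1-\frac{D'(x)}{t\sqrt{Q(D(x))}}\qquad\hbox{when }D(x)>0.
\end{equation}

\begin{lemma}\label{L5}
If $t\to0$ and $t^2x^3\to\infty$, then eventually
$$D(x)>0\qquad\hbox{and}\qquad0<D'(x)\leq\tfrac23\,t\sqrt{Q(D(x))}.$$
\end{lemma}

\proof By \eqref{E11} and Lemma \ref{L4}, $K(k)=\widetilde K(k)+o(1)$ for integers $k\sim x$, where
$$\widetilde K(x)=x\log(et)-tx/2+H(tx)/t+R(x),$$
$$R(x)=\log\Big(t^{1-a}\Phi(tx)(1-\gamma(tx))\sqrt{x/2\pi}\Big).$$
Here $R'(x)=O(1/x)$ and $R''(x)=O(1/x^2)$, uniformly in $t$.

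Put $\tau=tx$ and $v=tH''(\tau)\asymp t(\tau\wedge1)$. Then $v\to0$ and $vx^2\to\infty$. It follows that $\widetilde K''(x+\theta/\sqrt v)\sim v$, uniformly for bounded $\theta$. Hence
$$K(x+\theta/\sqrt v)-\widetilde K(x)-\widetilde K'(x)\,\theta/\sqrt v\longrightarrow\theta^2/2,$$
first along grids of mesh $\sqrt v$, and then with all derivatives. Uniformly on $[x,x+1]$, we thus have $K'=\widetilde K'(x)+o(\sqrt v)$ and $K''\sim v$. Consequently $D'(x)\sim tH''(\tau)$, and
$$D(x)=H'(\tau)+O(t+1/x+\sqrt v)=H'(\tau)+o(\tau^2\wedge1).$$

Now $H'(\tau)\wedge1\asymp\tau^2\wedge1$, and
$$Q'(d)/Q(d)=2(1-\zeta_-(d))^{-2}=O(1/(d\wedge1)).$$
So $D(x)>0$ eventually, and $Q(D(x))\sim Q(H'(\tau))=(1/\gamma(\tau)-1)^2$. By \eqref{E12},
$$\frac{D'(x)}{t\sqrt{Q(D(x))}}\sim|\gamma'(\tau)|\leq\frac12,$$
which proves the claim. \QED

At the other extreme, for fixed $k$, only the $ak^{k-a-1}$ forests rooted at $[a]$ contribute to the leading term of $w_{a,k}$. Therefore, as $t\to0$,
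\begin{equation}\label{E16}
D(k)\longrightarrow\beta(k):=(k-a)\log\Big(1+\frac1k\Big)-1-\log\Big(1-\frac{a-1}k\Big).
\end{equation}
For $a\leq2$, the inequality $\log(1+y)<y$ shows that $\beta<0$. For $a\geq3$, we have
$$k\beta(k)=-\frac32+\sum_{m\geq2}\Big(\frac{(a-1)^m+(-1)^ma}m+\frac{(-1)^m}{m+1}\Big)k^{1-m},$$
and every coefficient of the series is positive. Also $\beta(k)\neq0$, since $e$ is irrational. In all cases there is thus an integer $k_a\geq a$ such that $\beta$ is positive and strictly decreasing for $a\leq k<k_a$, and negative for $k\geq k_a$.

Theorem \ref{T2} fills the gap between these two extremes.

\begin{lemma}\label{L6}
For all small $t$ there is $x_0>k_a$ with the following properties.

\noindent{\rm (i)} $D(k)<0$ for all integers $k_a\leq k<x_0$. Further, $D(x_0)=0$ and $D'>0$ on $[x_0,\infty)$.

\noindent{\rm (ii)} On $[x_0,\infty)$, the function $N_-$ is first strictly decreasing and then strictly increasing. As $t\to0$,
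$$\min N_-=t^{-1}+(\lambda_*+o(1))\,t^{-2/3}.$$
\end{lemma}

\proof Suppose first that $x\to\infty$ and $t^2x^3\to0$. By \eqref{E10} and Lemma \ref{L4}, the function $\theta\mapsto K(\theta x)-\theta x\log(et)$ converges, up to an additive constant, to $-\frac32\log\theta$. Differentiating gives $x(D(x)-t)\to-3/2$. As $tx\to0$, eventually $D(x)<0$. Together with \eqref{E16}, this provides $\varepsilon\in(0,s_0)$ such that, for all small $t$, $D(k)<0$ whenever $k_a\leq k\leq\varepsilon t^{-2/3}$.

Similarly, Lemma \ref{L5} provides $S>s_0$ such that, for all small $t$, its conclusions hold for every $x\geq St^{-2/3}$. By \eqref{E15}, $N_-'>0$ in that range.

Finally, \eqref{E10} and Lemma \ref{L4} show that
$$K(st^{-2/3})-st^{-2/3}\log(et)-\log(at^{1-a})\longrightarrow\psi(s),\qquad s>0.$$
So, locally uniformly and with all derivatives,
\begin{equation}\label{E17}
d_t(s):=t^{-2/3}D(st^{-2/3})\longrightarrow\psi'(s).
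\end{equation}
Since $\psi''>0$, for small $t$ the function $d_t$ has a positive derivative and a single zero on $[\varepsilon,S]$. This gives (i), with $t^{2/3}x_0\to s_0$.

By \eqref{E15}, for $x=st^{-2/3}>x_0$, the sign of $N_-'(x)$ is that of
$$G_t(s):=t^{-2/3}Q\big(t^{2/3}d_t(s)\big)-d_t'(s)^2.$$
As $Q$ is $C^1$ with $Q(0)=0$ and $Q'(0)=2$, the functions $G_t$ converge in $C^1([\varepsilon,S])$ to $G:=2\psi'-(\psi'')^2$.

We have $G<0$ on $(0,s_0]$. Letting $t\to0$ in the inequality of Lemma \ref{L5} at $x=St^{-2/3}$ gives $G(S)>0$. By Theorem \ref{T2}(ii), $G'=2\psi''(1-\psi''')$ is positive at every zero of $G$. So $G$ has exactly one zero $s_*$ on $(0,\infty)$; it is simple and lies in $(s_0,S)$.

For small $t$, the function $G_t$ then also has exactly one zero on $[\varepsilon,S]$, where it passes from negative to positive, and this zero tends to $s_*$. This proves the first assertion of (ii).

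The infimum defining $\lambda_*$ is attained at $s_*$, because the derivative of $s-\sqrt{2\psi'(s)}$ has the sign of $G$. Since $\zeta_-(d)=1-\sqrt{2d}+O(d)$, we get from \eqref{E17}, uniformly near $s_*$,
$$N_-(st^{-2/3})=t^{-1}+\Big(s-\sqrt{2\psi'(s)}+o(1)\Big)t^{-2/3}.$$
The second assertion follows. \QED

It remains to assemble these facts, and to treat the values of $p$ which are bounded away from $0$.

\medskip
\noindent{\bf Proof of Theorem \ref{T3}:}\hskip10pt
Let $t$ be small. By Lemma \ref{L6}, $N_+$ increases and $\{N_-<n\}$ is an interval. So \eqref{E9} shows that $\{k\geq k_a:\rho_k>1\}$ is an interval of integers, possibly empty.

Suppose that $a\leq k<k+1<k_a$ and $\rho_{k+1}>1$. By \eqref{E8} and \eqref{E16}, $t(n-k-1)$ lies in a fixed compact subset of $(0,\infty)$. Hence
$$\log\rho_k-\log\rho_{k+1}=\beta(k)-\beta(k+1)+o(1)>0,$$
with an error term uniform in $n$. Thus $\{k<k_a:\rho_k>1\}$ is an initial segment. There is therefore $t_0>0$ such that, for $t<t_0$ and every $n$, the sequence $(\log\rho_k)$ changes from $-$ to $+$ at most once.

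Now let $t\geq t_0$. We have $r_k=e^{tk}c_{a,k+1}/((k-a+1)c_{a,k})$, with $c_{a,k}\geq p^k$ and $c_{a,k+1}\geq(1-q^k)c_{a,k}$. These bounds and Lemma \ref{L1} yield
$$\frac{e^{tk}-1}k\leq r_k\leq e^{tk}p^{-k},\qquad\frac{r_{k+1}}{r_k}\geq1-\frac ak.$$
Choose an integer $M>a$ with $e^{t_0}(1-1/M)(1-a/M)>1$. Then \eqref{E1} gives $\rho_{k+1}>\rho_k$ for $M\leq k\leq n-M$. For large $n$, uniformly in $t\geq t_0$, it also gives
\begin{align*}
\rho_k&\leq ne^{-t(n-2M-1)}(1-e^{-t_0})^{-M}<1&&\hbox{for }k\leq M,\\
\rho_k&\geq e^{-tM}(e^{t(n-M)}-1)/n>1&&\hbox{for }k\geq n-M.
\end{align*}
There is then exactly one change of sign, and (i) is proved.

In the setting of (ii), we have $n=t^{-1}+(\lambda+o(1))t^{-2/3}$. If $\lambda<\lambda_*$, then $n<\min N_-$ for large $n$. So $\rho_k<1$ for all $k\geq k_a$, and there is one mode.

If $\lambda>\lambda_*$, take $s=\max(s_*,\lambda)$ and $k=\lfloor st^{-2/3}\rfloor$. By \eqref{E8} and \eqref{E17},
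$$t^{-2/3}\log\rho_k\longrightarrow\psi'(s)-(s-\lambda)^2/2>0.$$
As $\rho_{k_a}<1$, there are two modes. Finally $k_1=1$, so these two cases and Theorem \ref{T1} give (iii). \QED

The constant $\lambda_*$ does not depend on $a$. An evaluation from the first four moments of $\mathcal A$ suggests that $\lambda_*\approx0.74$; this value is not used above.

Let us end with the limits of the method. The proof gives no explicit value of $n_0$, and we have not decided whether the bound of two modes holds for every $n$. Nor have we treated finite populations in which $a$ grows with $n$, or the Markovian epidemic for which Bailey and N{\aa}sell made their computations. In the critical window with $a$ of order $n^{1/3}$, both the Reed--Frost and the Markovian epidemic have limit laws of the type studied in Section 3, up to scaling (see \cite{ML}). Theorem \ref{T2}(i) therefore shows that these limits have at most two modes. To pass to finite $n$ in those cases, one would need a substitute for the regularity which Lemma \ref{L1} supplies when $a$ is fixed.

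\end{document}
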